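# A short proof that χ = χ\* for convex matrix models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jekel proved that, for multi-matrix models with convex, semiconcave and asymptotically tracial potentials, the classical entropy and Fisher information converge to their free counterparts. In particular, microstates and non-microstates free entropy agree for the limit law. We give a short proof of this theorem and of its companion on convergence of moments, both under the original hypotheses. We run a fixed number of steps of noisy gradient descent to recover the matrices from a GUE perturbation. The output is nearly a polynomial in the observation and some auxiliary GUE matrices, and freeness shows that the auxiliary matrices do not help.

## 1. The theorems

### Notation

Let $H_N=M_N(\mathbb C)_{sa}^m$ and $\tau_N=N^{-1}\operatorname{Tr}$. Put
$$\langle x,y\rangle=\sum_j\tau_N(x_jy_j),\qquad \|x\|_2^2=\langle x,x\rangle,\qquad \|x\|_\infty=\max_j\|x_j\|.$$
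The gradient for this inner product is $D$. As in [J1], Lebesgue measure is normalized by the inner product $\sum_j\operatorname{Tr}(x_jy_j)$. A *GUE tuple* $Z$ has density
$$\gamma_N(z)=(N/2\pi)^{mN^2/2}e^{-N^2\|z\|_2^2/2},$$
so $\mathbb E\|Z\|_2^2=m$.

Write $W\in\mathcal E(c,C)$ if $W-\frac c2\|\cdot\|_2^2$ is convex and $W-\frac C2\|\cdot\|_2^2$ is concave. Then $W$ is $C^1$ and $DW$ is $\max(|c|,|C|)$-Lipschitz, as one sees by mollifying and bounding the Hessian.

Polynomials are noncommutative and do not depend on $N$. A *trace polynomial* is a finite sum of terms $q_0(x)\tau_N(q_1(x))\cdots\tau_N(q_l(x))$, with the $q_i$ polynomials. "Whp" means with probability tending to 1 as $N\to\infty$.

A *law* is a unital positive tracial functional on polynomials. Laws carry the topology of pointwise convergence, and $\lambda_x$ denotes the law of a tuple $x$. A law $\lambda$ is *bounded by $R$* if $|\lambda(w)|\le R^d$ for all monomials $w$ of degree $d$. It is then the law of a bounded self-adjoint tuple in a tracial von Neumann algebra.

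For a set $\mathcal O$ of laws, put
$$\Gamma_{N,R}(\mathcal O)=\{x\in H_N:\|x\|_\infty\le R,\ \lambda_x\in\mathcal O\},\qquad v_N(\Gamma)=N^{-2}\log\operatorname{vol}\Gamma+\tfrac m2\log N.$$
Voiculescu's free entropies [V2, V3] are
$$\chi(\lambda)=\sup_R\inf_{\mathcal O\ni\lambda}\limsup_N v_N(\Gamma_{N,R}(\mathcal O)),$$
$$\chi^*(\lambda)=\frac m2\log2\pi e+\frac12\int_0^\infty\Big(\frac m{1+t}-\Phi^*(\lambda\boxplus\sigma_t)\Big)dt.$$
Here $\mathcal O$ is open, $\Phi^*$ is free Fisher information, and $\sigma_t$ is the law of $m$ free semicirculars of variance $t$. Replacing $\limsup$ by $\liminf$ defines $\underline\chi$.

For a random element $X$ of $H_N$ with differential entropy $h(X)$, put $h_N(X)=N^{-2}h(X)+\frac m2\log N$. Let $X_t=X+\sqrt t\,Z$, with $Z$ an independent GUE tuple, and write its density as a constant times $e^{-N^2V_{N,t}}$. Then
$$I_N(t)=\mathbb E\|DV_{N,t}(X_t)\|_2^2$$
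is $N^{-3}$ times the classical Fisher information of $X_t$.

### Statements

In both theorems $X=X^N$ has a probability density proportional to $e^{-N^2V_N}$ on $H_N$.

**Theorem 1** ([J1, Theorem 7.1]). *Assume:*

- **(A)** *$V_N\in\mathcal E(0,C)$, with $C$ independent of $N$.*
- **(B)** *For some law $\lambda$, $\tau_N(p(X))\to\lambda(p)$ in probability for every polynomial $p$.*
- **(C)** *For some $R_0$, $\mathbb E\big[(1+\|X\|_2^2)\mathbf 1_{\|X\|_\infty\ge R_0}\big]\to0$.*
- **(D)** *For all $\varepsilon,R>0$ there is an $m$-tuple $F$ of trace polynomials with*
$$\limsup_N\sup_{\|x\|_\infty\le R}\|DV_N(x)-F(x)\|_2\le\varepsilon.$$

*Then $\lambda$ is bounded by $R_0$, and for every $t\ge0$:*

1. *$I_N(t)\to\Phi^*(\lambda\boxplus\sigma_t)<\infty$.*
2. *$\chi(\lambda\boxplus\sigma_t)=\underline\chi(\lambda\boxplus\sigma_t)=\chi^*(\lambda\boxplus\sigma_t)=\lim_N h_N(X_t)$, and this number is finite.*
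3. *For $0\le s\le t$,*
$$0\le I_N(s)-I_N(t)\le \frac{mC^2}{(1+Cs)^2}(t-s).$$
*The same bounds hold for the function $t\mapsto\Phi^*(\lambda\boxplus\sigma_t)$.*

Taking $x=0$ in (D) shows that $\sup_N\|DV_N(0)\|_2<\infty$.

**Theorem 2** ([J1, Theorem 4.1]). *Assume (D) and $V_N\in\mathcal E(c,C)$ with $c>0$. Write $X=(X^{(1)},\dots,X^{(m)})$ and $\bar x=\mathbb EX$, and assume*
$$M:=\limsup_N\max_j\|\bar x_j-\tau_N(\bar x_j)1\|<\infty.$$
*Put $R_N=\max_j\mathbb E\|X^{(j)}\|$, $R_*=\limsup_NR_N$ and $\beta=\limsup_N\max_j|\tau_N(\bar x_j)|$. Then:*

1. *$\mathbb P(\|X^{(j)}\|\ge R_N+u)\le e^{-cNu^2/2}$ for $u>0$, and*
$$R_*\le\frac2{\sqrt c}+\beta+M,\qquad \beta\le\frac1c\limsup_N\|DV_N(0)\|_2+\frac{(C-c)\sqrt m}{2c^{3/2}}.$$
2. *There is a law $\lambda$ bounded by $R_*$ with $\mathbb E\,\tau_N(p(X))\to\lambda(p)$ for all $p$.*
3. *For every $R$ and every neighborhood $\mathcal O$ of $\lambda$,*
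$$\limsup_N N^{-2}\log\mathbb P(\|X\|_\infty\le R,\ \lambda_X\notin\mathcal O)<0.$$

*Moreover, (A)–(D) hold, so Theorem 1 applies.*

Together these give all seven claims of [J1, §1.2]. The hypothesis in [J1] that $\lambda$ has nonzero second moments is not needed.

We have corrected four misprints in the arXiv statements, in accordance with the proofs there. The term $\frac m2\log N$ stands outside the factor $N^{-2}$. The tail exponent is quadratic in $u$. The term $\beta$ carries no factor $1/c$. Finally, $\sqrt m$ appears because the variance bound for an $m$-tuple is $m/c$.

### Previous work

Biane, Capitaine and Guionnet [BCG] proved $\chi\le\chi^*$. Jekel and Pi [JP] gave an elementary proof, building on [ST, Appendix B]. The inequality can be strict even when both sides are finite [O, J3].

For convex potentials, Guionnet and Shlyakhtenko [GS] proved convergence of moments using free Langevin diffusion. Dabrowski [Dab] first proved $\chi=\chi^*$ in a convex setting, using stochastic control and ultraproducts.

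The proof of Theorems 1 and 2 in [J1] takes about sixty journal pages. It develops a calculus of trace polynomials and constructs two semigroups by product formulas, one of them nonlinear and identified through viscosity solutions.

The simplest earlier proof of the equality that I know is Jekel's second one [J2, §§3–6], written for uniformly convex potentials. It expresses the score as a conditional expectation, which avoids the nonlinear semigroup. It still solves ODEs and the heat equation in a Fréchet completion of the trace polynomials. It then uses the diffusion semigroup to show that conditional expectation preserves uniform approximability by trace polynomials.

### What is new

The contribution is the proof. From [GS, J1, J2] we keep the idea of reaching a Gibbs measure, or a conditional one, by Langevin dynamics. Two changes remove the machinery.

* **We construct one good randomized estimator instead of identifying the limit of the conditional expectation.** Convergence of Fisher information is equivalent to convergence of a least-squares error (§4). For this it suffices to approximate the estimator in probability by an ordinary polynomial. Its auxiliary noise is discarded in the limit, directly from the definition of freeness. We therefore never differentiate or integrate a trace polynomial, and need no function spaces.
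* **The estimator is a finite recursion, compared directly with its target measure.** No diffusion or limiting semigroup is constructed, and polynomial approximation is a finite induction. The same recursion proves Theorem 2.

The uniform approximability of $DV_{N,t}$, which is the main intermediate result of [J1], is neither used nor proved here.

Several ingredients are borrowed, and are proved below. Lemma 3 is a known type of bound for the unadjusted Langevin algorithm [Dal, DM]. Our proof uses the familiar view of a Langevin step as a short Hamiltonian trajectory [N]. The link between Fisher information and denoising is classical (see [GSV]); for polynomial and free denoising of one matrix, see [S, FNS]. Lemma 6 follows ideas of [JP, ST]. The projection argument in §5 and the norm bounds in §6 follow [J1].

## 2. Standard facts

For random self-adjoint matrix tuples $A=A^N$ of fixed length, write $A\to a$ if $\|A\|_\infty\le R$ whp for some $R$, and $\tau_N(p(A))\to\tau(p(a))$ in probability for all $p$. Here $N$ may run along a subsequence. We use the following facts without proof.

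**(F1) Asymptotic freeness** [V1; AGZ, §§2.1, 5.4]. Suppose $A\to a$, and $G$ is a finite family of independent GUE matrices, independent of $A$. Then $(A,G)\to(a,g)$, where $g$ is a standard free semicircular family free from $a$. (The usual statement has $A$ deterministic. To reduce to it, condition on $A$ along almost surely convergent subsequences.) Also, the norm of a GUE matrix tends to 2 in probability and in mean.

**(F2) Semicircular perturbation** [V3, §§3, 6]. Let $z$ be a standard free semicircular $m$-tuple free from $x$, and let $y=x+\sqrt t\,z$ with $t>0$. Let $E_y$ be the trace-preserving conditional expectation onto $W^*(y)$. Then $\Phi^*(y)=t^{-1}\|E_yz\|_2^2$, and $\Phi^*(y)\to\Phi^*(x)\in[0,\infty]$ as $t\downarrow0$.

**(F3) De Bruijn's formula** [B; see also JP, §3]. If $X$ has a density and a finite second moment, then
$$h_N(X)=\frac m2\log2\pi e+\frac12\int_0^\infty\Big(\frac m{1+t}-I_N(t)\Big)dt.$$

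**(F4) Prékopa's theorem** [P]. A convolution of log-concave densities is log-concave.

**(F5) Gaussian comparison** [AGZ, §4.4.2; H], used only for Theorem 2. Suppose $V_N\in\mathcal E(c,C)$ with $c>0$. For $L$-Lipschitz $f$ and convex $\varphi$,
$$\mathbb P(f(X)-\mathbb Ef(X)\ge u)\le e^{-cN^2u^2/2L^2},\qquad \mathbb E\varphi(X-\mathbb EX)\le\mathbb E\varphi(Z/\sqrt c).$$

## 3. Noisy gradient descent

**Lemma 3.** *Let $W\in\mathcal E(c,C)$ with $c>0$, and let $Q$ have density proportional to $e^{-N^2W}$. For $0<\delta\le1/C$ and independent GUE tuples $G_1,G_2,\dots$, define*
$$U_0=0,\qquad U_{k+1}=U_k-\delta\,DW(U_k)+\sqrt{2\delta}\,G_{k+1}.\tag{1}$$
*Then $\mathbb E\|U_k-\mathbb EU_k\|_2^2\le2mk\delta$, and every 1-Lipschitz $f:H_N\to\mathbb R$ satisfies*
$$|\mathbb Ef(U_k)-\mathbb Ef(Q)|\le(1-c\delta)^k\Big(\frac{\|DW(0)\|_2}c+\sqrt{\frac mc}\Big)+\frac Cc\sqrt{m\delta}.\tag{2}$$

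*Proof.* Let $x_*$ minimize $W$. Uniform convexity gives $c\|x_*\|_2\le\|DW(0)\|_2$. Together with integration by parts it also gives
$$c\,\mathbb E\|Q-x_*\|_2^2\le\mathbb E\langle DW(Q),Q-x_*\rangle=N^{-2}\dim H_N=m.\tag{3}$$
Hence $\mathbb E\|Q\|_2\le\|DW(0)\|_2/c+\sqrt{m/c}$.

*One step contracts.* The map $T=\mathrm{id}-\delta DW$ is the gradient of a function in $\mathcal E(0,1-c\delta)$, so it is $(1-c\delta)$-Lipschitz. Thus $T$ does not increase variance, while each noise term adds $2m\delta$. This proves the variance bound.

Put $\eta=\sqrt{2\delta}$ and $Kf(x)=\mathbb Ef(Tx+\eta G_1)$. Then $K^if$ is $(1-c\delta)^i$-Lipschitz, and $\mathbb Ef(U_k)=K^kf(0)$.

*One step nearly preserves the distribution of $Q$.* Solve
$$\dot Q_u=P_u,\qquad \dot P_u=-DW(Q_u),\qquad (Q_0,P_0)=(Q,G_1),$$
with $Q$ and $G_1$ independent. This flow conserves the energy $W(Q_u)+\frac12\|P_u\|_2^2$. It preserves volume by Liouville's theorem. (If $W$ is not smooth, mollify it. Since $DW$ is Lipschitz, the flows converge uniformly on bounded time intervals.)

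The density of $(Q_0,P_0)$ is a function of the energy, so the distribution of $(Q_u,P_u)$ does not depend on $u$. In particular $\mathbb E\|P_u\|_2\le\sqrt m$, and so $\mathbb E\|Q_u-Q\|_2\le u\sqrt m$. By Taylor's formula,
$$Q_\eta-(TQ+\eta G_1)=-\int_0^\eta(\eta-u)\big(DW(Q_u)-DW(Q)\big)\,du.$$
The right side has expected norm at most $C\sqrt m\,\eta^3/6\le C\sqrt m\,\delta^{3/2}$. Since $Q_\eta$ is distributed as $Q$, every Lipschitz $\varphi$ satisfies
$$|\mathbb EK\varphi(Q)-\mathbb E\varphi(Q)|\le C\sqrt m\,\delta^{3/2}\operatorname{Lip}(\varphi).$$

Summing over $\varphi=K^if$ for $0\le i<k$ gives $|\mathbb EK^kf(Q)-\mathbb Ef(Q)|\le(C/c)\sqrt{m\delta}$. Finally, $|K^kf(0)-\mathbb EK^kf(Q)|\le(1-c\delta)^k\,\mathbb E\|Q\|_2$. ∎

Suppose $A\to a$. Call a sequence $U$ of random elements of $H_N$ *almost polynomial in $A$* if, for each $\varepsilon>0$, some $m$-tuple $p$ of self-adjoint polynomials satisfies $\|U-p(A)\|_2\le\varepsilon$ whp. These sequences form a real vector space.

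**Lemma 4.** *Assume (A) and (D). If $U$ is almost polynomial in $A$, then so is $DV_N(U)$.*

*Proof.* Given $\varepsilon$, choose $p$ as above. Choose $R$ with $\|p(A)\|_\infty\le R$ whp, and then $F$ as in (D). Every trace occurring in $F(p(A))$ converges in probability to a constant. Replacing these traces by their limits gives a polynomial tuple $q$ with $\|F(p(A))-q(A)\|_2\to0$ in probability.

Since $DV_N$ is $C$-Lipschitz, $\|DV_N(U)-q(A)\|_2\le(C+2)\varepsilon$ whp. Replacing $q$ by $(q+q^*)/2$ does not increase this error. ∎

## 4. Denoising

Call a sequence $X$ of random elements of $H_N$ with densities a *model of $x$* if $X\to x$ and the variables $\|X\|_2^2$ are uniformly integrable. By (F1), $X_t$ is then a model of $x+\sqrt t\,z$.

Under (A)–(C) we have $\|X\|_\infty\le R_0$ whp, so $\lambda$ is bounded by $R_0$ and $\lambda=\lambda_x$ for some bounded tuple $x$. Each $X^N$ is log-concave and so has a finite second moment. Uniform integrability then follows from (C). Thus $X$ is a model of $x$.

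Fix any model and any $t>0$. Put $Y=X+\sqrt t\,Z$, $y=x+\sqrt t\,z$ and $\widehat X=\mathbb E[X\mid Y]$. The classical and free least-squares errors are
$$e_N=\mathbb E\|X-\widehat X\|_2^2,\qquad e_\infty=\|x-E_yx\|_2^2=\inf_p\|x-p(y)\|_2^2,$$
where $p$ ranges over tuples of self-adjoint polynomials.

Differentiating the Gaussian kernel gives $DV_{N,t}(Y)=(Y-\widehat X)/t$. By (F2), $\Phi^*(y)=\|y-E_yx\|_2^2/t^2$. Since $\mathbb E\|Y-X\|_2^2=\|y-x\|_2^2=mt$, Pythagoras' theorem gives
$$I_N(t)=\frac mt-\frac{e_N}{t^2},\qquad \Phi^*(y)=\frac mt-\frac{e_\infty}{t^2}.\tag{4}$$

**Proposition 5.**

*(a) For every model, $\limsup_Ne_N\le e_\infty$. Equivalently, $\liminf_NI_N(t)\ge\Phi^*(y)$.*

*(b) Under (A)–(D), $e_N\to e_\infty$. Equivalently, $I_N(t)\to\Phi^*(y)$.*

*Proof.* (a) Estimate $X$ by $p(Y)$ when $\|p(Y)\|_2\le\|p(y)\|_2+1$, and by $0$ otherwise. The squared error is uniformly integrable and tends to $\|x-p(y)\|_2^2$ in probability. Its mean is at least $e_N$. Now take the infimum over $p$.

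(b) Fix $\varepsilon>0$.

*Step 1: a nearly optimal estimator.* Given $Y$, the density of $X$ is proportional to $e^{-N^2W_Y}$, where
$$W_Y(u)=V_N(u)+\frac{\|u-Y\|_2^2}{2t},\qquad W_Y\in\mathcal E\Big(\frac1t,\,C+\frac1t\Big).$$
For this potential and $\delta\le t/(1+Ct)$, the recursion (1) reads
$$U_{i+1}=U_i-\delta\,DV_N(U_i)-\frac\delta t(U_i-Y)+\sqrt{2\delta}\,G_{i+1}.\tag{5}$$
Run it $r$ times for $k$ steps, each time with fresh noise independent of $(X,Z)$. Let $\overline U$ be the average of the $r$ outputs.

Apply Lemma 3 conditionally on $Y$, using linear functions $f$ to bound the bias. This gives
$$\mathbb E\big[\|\overline U-\widehat X\|_2^2\,\big|\,Y\big]\le\Big((1-\delta/t)^kB+(1+Ct)\sqrt{m\delta}\Big)^2+\frac{2mk\delta}r,$$
where $B=t\|DV_N(0)\|_2+\|Y\|_2+\sqrt{mt}$. Since $\sup_N\mathbb EB^2<\infty$, we can choose $\delta$, then $k$, then $r$, all independent of $N$, so that $\mathbb E\|\overline U-\widehat X\|_2^2\le\varepsilon^2$. Hence
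$$\big(\mathbb E\|X-\overline U\|_2^2\big)^{1/2}\le\sqrt{e_N}+\varepsilon.\tag{6}$$

*Step 2: the estimator is almost polynomial.* Let $G$ collect the $kr$ noise tuples. By (F1), $(X,Y,G)\to(x,y,g)$ with $g$ free from $(x,y)$. By Lemma 4 and induction on (5), $\overline U$ is almost polynomial in $(Y,G)$. So there is a polynomial tuple $p$ such that, whp,
$$\|X-\overline U\|_2\ge\|X-p(Y,G)\|_2-\varepsilon\ge\|x-p(y,g)\|_2-2\varepsilon.\tag{7}$$

*Step 3: free noise does not help.* We claim that $b=x_j-E_yx_j$ is orthogonal to every polynomial in $(y,g)$. Such polynomials are spanned by words $a_0d_1a_1\cdots d_na_n$ in which the $a_i$ are polynomials in $y$, the $d_i$ are polynomials in $g$, and all factors except possibly $a_0$ and $a_n$ have trace zero.

For $n=0$ the claim holds by the definition of $E_y$. For $n\ge1$ we have $\tau(a_nba_0)=\tau(ba_0a_n)=0$. The definition of freeness then gives
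$$\tau(b\,a_0d_1\cdots d_na_n)=\tau\big((a_nba_0)\,d_1a_1\cdots d_n\big)=0.$$
Since $b$ is also orthogonal to $E_yx_j$, it follows that $\|x-p(y,g)\|_2^2\ge e_\infty$.

Now (6) and (7) give $\liminf_N\sqrt{e_N}\ge\sqrt{e_\infty}-3\varepsilon$. Let $\varepsilon\downarrow0$ and combine with (a). ∎

## 5. Proof of Theorem 1

### Parts 1 and 3

Put $C_t=C/(1+Ct)$. We first check that $V_{N,t}\in\mathcal E(0,C_t)$ for $t>0$. Convexity is (F4). For the other bound, write $V_N=\frac C2\|\cdot\|_2^2-\varphi$ with $\varphi$ convex. Completing the square in the convolution gives
$$V_{N,t}(w)=\frac{C_t}2\|w\|_2^2-\frac1{N^2}\log\mathbb E\exp\Big(N^2\varphi\Big(\frac w{1+Ct}+\sqrt{\frac t{1+Ct}}\,Z\Big)\Big)+\text{const}.$$
The logarithm of the expectation is convex in $w$ by Hölder's inequality, as required.

For $0\le s<t$, realize $X_t$ as $X_s+\sqrt{t-s}\,Z'$ with an independent GUE tuple $Z'$. Differentiating the convolution on its first factor gives
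$$DV_{N,t}(X_t)=\mathbb E[DV_{N,s}(X_s)\mid X_t].$$
Conditional expectation is an orthogonal projection, and $DV_{N,s}$ is $C_s$-Lipschitz. Therefore
$$\begin{aligned}I_N(s)-I_N(t)&=\mathbb E\|DV_{N,s}(X_s)-DV_{N,t}(X_t)\|_2^2\\&\le\mathbb E\|DV_{N,s}(X_s)-DV_{N,s}(X_t)\|_2^2\le mC_s^2(t-s).\end{aligned}\tag{8}$$

Proposition 5(b) proves part 1 for $t>0$. By (8) with $s=0$, for every $t>0$,
$$\Phi^*(\lambda\boxplus\sigma_t)\le\liminf_NI_N(0)\le\limsup_NI_N(0)\le\Phi^*(\lambda\boxplus\sigma_t)+mC^2t<\infty.$$
Letting $t\downarrow0$ and using (F2) proves part 1 at $t=0$. Part 3 is (8) and its limit as $N\to\infty$.

### Part 2

We have shown that $\sup_{N,t}I_N(t)\le\sup_NI_N(0)<\infty$. Each $X_{t_0}$ is a model, and its Fisher information after a further time $t$ is $I_N(t_0+t)$. So part 2 follows by applying the next lemma to $X_{t_0}$.

**Lemma 6.** *Let $X$ be a model, defined for all $N$, of a tuple with law $\lambda$. Suppose that $\sup_{N,t}I_N(t)<\infty$ and that $I_N(t)\to\Phi^*(\lambda\boxplus\sigma_t)$ for all $t>0$. Then*
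$$\chi^*(\lambda)=\lim_Nh_N(X)\le\underline\chi(\lambda)\le\chi(\lambda)\le\chi^*(\lambda),$$
*and these numbers are finite.*

*Proof.* For any model, choose $\kappa>0$ with $\mathbb E\|X\|_2^2\le m\kappa$ for all $N$. The linear estimator $\kappa Y/(\kappa+t)$ shows that $e_N\le m\kappa t/(\kappa+t)$. By (4),
$$\frac m{\kappa+t}\le I_N(t)\le\frac mt.\tag{9}$$

*The equality.* Apply dominated convergence in (F3), using the uniform bound on $I_N$ for $t\le1$ and (9) for $t\ge1$. This gives $h_N(X)\to\chi^*(\lambda)\in\mathbb R$.

*The first inequality.* Choose $R$ with $\|X\|_\infty\le R$ whp. For an open $\mathcal O\ni\lambda$, put $\Gamma=\Gamma_{N,R}(\mathcal O)$, so that $\mathbb P(X\in\Gamma)\to1$. Every probability density $\rho$ satisfies $h(X)\le-\mathbb E\log\rho(X)$. Taking $\rho=\frac12\mathbf 1_\Gamma/\operatorname{vol}\Gamma+\frac12\gamma_N$ gives
$$h_N(X)\le\mathbb P(X\in\Gamma)\,v_N(\Gamma)+\frac{\log2}{N^2}+\frac12\mathbb E\big[(\|X\|_2^2+m\log2\pi)\mathbf 1_{X\notin\Gamma}\big].$$
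The last term tends to 0 by uniform integrability. Hence $\lim_Nh_N(X)\le\liminf_Nv_N(\Gamma)$ for every $\mathcal O$.

*The last inequality.* Let $\theta<\chi(\lambda)$ be real, and let $(\mathcal O_k)$ be a decreasing base of open neighborhoods of $\lambda$. There are $R$ and $N_1<N_2<\cdots$ with $v_{N_k}(\Gamma_{N_k,R}(\mathcal O_k))\ge\theta$. The uniform distributions on these sets form another model with limit law $\lambda$, along $(N_k)$. Their normalized entropies are at least $\theta$.

By (9), the integrands in (F3) for this model are bounded above by an integrable function $\frac m{1+t}-\frac m{\kappa+t}$. Fatou's lemma and Proposition 5(a) give $\theta\le\chi^*(\lambda)$. ∎

This completes the proof of Theorem 1.

## 6. Proof of Theorem 2

**Part 1.** The operator norm is $\sqrt N$-Lipschitz for $\|\cdot\|_2$, so (F5) gives the tail bound. It is also convex, so (F5) and (F1) give $\limsup_N\mathbb E\|X^{(j)}-\bar x_j\|\le2/\sqrt c$. The triangle inequality then gives the bound on $R_*$.

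The map $S=DV_N-\frac{C+c}2\mathrm{id}$ is $\frac{C-c}2$-Lipschitz. Integration by parts gives $\mathbb E\,DV_N(X)=0$, and (3) gives $\mathbb E\|X-\bar x\|_2^2\le m/c$. Hence
$$\|DV_N(\bar x)\|_2=\|\mathbb E[S(\bar x)-S(X)]\|_2\le\frac{C-c}2\sqrt{\frac mc}.$$
The bound on $\beta$ follows, since $c|\tau_N(\bar x_j)|\le c\|\bar x\|_2\le\|DV_N(\bar x)-DV_N(0)\|_2$.

Integrating the tail bound shows that, for all $R>R_*$ and $d\ge0$,
$$\mathbb E\big[(1+\|X\|_\infty)^d\,\mathbf 1_{\|X\|_\infty\ge R}\big]\to0.\tag{10}$$

**Part 2.** Fix $R>R_*$ and a self-adjoint polynomial $q$. Let $\psi(u)=\max(-R,\min(u,R))$, applied to each matrix of a tuple. This is the nearest-point projection of $H_N$ onto the convex set $\{\|x\|_\infty\le R\}$, so it is 1-Lipschitz. Thus
$$f_N(x)=\tau_N\big(q(\psi(x))\big)$$
is bounded and $L$-Lipschitz, uniformly in $N$.

Fix $\varepsilon>0$. Lemma 3 with $W=V_N$ provides $\delta$ and $k$, independent of $N$, with $|\mathbb Ef_N(X)-\mathbb Ef_N(U_k)|\le L\varepsilon$. By Lemma 4 and induction, there is a self-adjoint polynomial tuple $p$ with $\|U_k-p(G)\|_2\le\varepsilon$ whp, where $G=(G_1,\dots,G_k)$.

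By (F1), $p(G)\to p(g)$. Approximating $\psi$ by polynomials on a compact interval shows that $f_N(p(G))$ converges in probability to a constant. All limit points of $\mathbb Ef_N(X)$ lie within $2L\varepsilon$ of that constant. Since $\varepsilon$ is arbitrary, $\mathbb Ef_N(X)$ converges.

By (10), $\mathbb E\,\tau_N(q(X))$ has the same limit. Call it $\lambda(q)$ and extend linearly. As a limit of laws, $\lambda$ is a law. By (10) it is bounded by every $R>R_*$, and hence by $R_*$.

**Part 3.** Enlarging $R$, we may assume $R>R_*$. By a finite union bound, we may also assume $\mathcal O=\{\lambda':|\lambda'(q)-\lambda(q)|<\varepsilon\}$ with $q$ self-adjoint. On $\{\|x\|_\infty\le R\}$ we have $\tau_N(q(x))=f_N(x)$, and we showed that $\mathbb Ef_N(X)\to\lambda(q)$. So for large $N$, (F5) gives
$$\mathbb P(\|X\|_\infty\le R,\ \lambda_X\notin\mathcal O)\le2e^{-cN^2\varepsilon^2/8L^2}.$$

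Finally, (10) gives (C), and together with part 3 it gives (B). Conditions (A) and (D) hold by hypothesis. ∎
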